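\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\n}{\mathbf n}
\newcommand{\Me}{M_{\rm ext}}
\newcommand{\onabla}{\overline\nabla}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Spacetime positive mass with noncompact boundary]{The spacetime positive mass theorem with noncompact boundary in all dimensions, and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the mass inequality $E\geq|P|$ for asymptotically flat initial data sets with a noncompact boundary in every dimension $n\geq3$, with no spin assumption. The slice may meet the boundary of spacetime at a variable angle, and it may have arbitrary further ends. With no additional decay hypothesis, we show that equality holds exactly for slices of half pp-waves. These are flat if the decay rate exceeds $n-3$, and this threshold is sharp.
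\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spacetime positive mass theorem says that the energy-momentum vector of an isolated system obeying the dominant energy condition (DEC) is causal and future directed. It goes back to Schoen-Yau \cite{SY} and, for spin manifolds, to Witten \cite{Wi}. Dimensions up to seven were treated in \cite{Ei,EHLS}. The restriction on the dimension was recently lifted by Brendle-Wang \cite{BW}; see also \cite{HKLZ,Ts}. Data with a null energy-momentum vector lie in Minkowski space under extra decay hypotheses \cite{BC,HL1}, and in pp-waves in general \cite{HZ,HH}.

For manifolds modelled on a half-space, the time-symmetric theorem is due to Almaraz, Barbosa and de Lima \cite{ABdL}, and Li \cite{Li} has extended it to arbitrary ends. Almaraz, de Lima and Mari \cite{AdLM} found a boundary DEC for slices orthogonal to the boundary of spacetime. They proved $E\geq|P|$ for spin manifolds, obtained rigidity under additional decay, and asked whether the spin assumption can be removed. Chai \cite{Ch} allowed a constant tilt between the slice and the boundary, and Liu \cite{Liu} added arbitrary ends. Both of these theorems again require a spin structure.

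Here we answer the question of \cite{AdLM} in the asymptotically flat case, for any dimension, any tilt function and arbitrary further ends. We also determine all the data with $E=|P|$; see Theorems \ref{main} and \ref{rigid}. The equality case has a feature with no boundaryless counterpart: for $n\geq5$ it contains non-flat \emph{vacuum} data, whose energy is carried by null dust moving along the boundary.

The double of a tilted slice has a crease which persists at infinity, so it is not asymptotically flat. We therefore first replace the end by a slice of an explicit spacetime, inside which the tilt can be undone. The gluing used for this is in the spirit of \cite{CH,CR,MOT}, and takes the place of the boost argument of \cite{EHLS}. The double is then smoothed by a local deformation related to \cite{Mi,BH,JW}. For the equality case we follow the Lagrange multiplier strategy of Huang-Lee \cite{HL1,HL2}, and we use the degenerate elliptic equation for the length of a causal Killing field studied by Hirsch-Huang \cite{HH}. The new points there are the boundary equations for the multiplier and an argument which starts from a single end and spreads inward by a convexity property of the boundary. The asymptotically hyperbolic theorem of \cite{AdLM} is not addressed.

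The results are stated in Section \ref{state}. Sections \ref{ends} and \ref{bend} contain the deformations of the end and of the boundary. The inequality is proved in Section \ref{ineq}, where the boundaryless results that we use are listed; some of them are taken from the preprints \cite{BW,Ts}. Section \ref{equal} treats the equality case, and the Appendix gives the non-flat examples.

\section{Statement of results}\label{state}

Let $n\geq3$. An \emph{initial data set} $(M,g,h,\gamma)$ consists of a connected, oriented, metrically complete Riemannian $n$-manifold $(M,g)$ with boundary $\Sigma$, a symmetric $2$-tensor $h$, and an angle function $\gamma:\Sigma\to[0,\pi]$. All of these are smooth. Let $\nu$ be the outward unit normal of $\Sigma$, and let $\II=\nabla\nu$ and $H=\tr_\Sigma\II$. The interior and boundary densities are
\begin{align*}
\rho&=\tfrac12\big(R_g-|h|^2+(\tr h)^2\big),& J&=\dv h-d\tr h,\\
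\sigma&=H+\cos\gamma\,\tr_\Sigma h,& j&=d\gamma-\sin\gamma\,h(\nu,\cdot)|_{T\Sigma}.
\end{align*}
We write $\Phi=(\rho,J;\sigma,j)$, with a semicolon separating interior from boundary quantities. In tensor formulas $\pi=h-(\tr h)g$. Vectors and covectors are identified by the metric.

\begin{definition}
The data satisfy the \emph{DECs} if $\rho\geq|J|$ on $M$ and $\sigma\geq|j|$ on $\Sigma$.
\end{definition}

Suppose that $M$ lies in a spacetime, with future unit normal $\n$ and $h=\onabla\n$. Put $m=\nu+\cos\gamma\,\n$ and $\ell=\n+\cos\gamma\,\nu$. For $V,W\in T\Sigma$ we have
\begin{equation}\label{wall}
\begin{gathered}
B(V,W):=\langle\onabla_Vm,W\rangle=(\II+\cos\gamma\,h)(V,W),\\
\tr_\Sigma B=\sigma,\qquad \langle\onabla_Vm,\ell\rangle=\sin\gamma\,j(V).
\end{gathered}
\end{equation}
A hypersurface through $\Sigma$ with normal $m$ will be called a \emph{wall}. It is timelike if $0<\gamma<\pi$ and null otherwise. Conversely, a slice of a spacetime bounded by a wall inherits an angle function.

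For $\gamma\equiv\pi/2$ the boundary DEC is the tangential condition of \cite{AdLM}, and for constant $\gamma$ it is the tilted condition of \cite{Ch}. For $\gamma\equiv0$ or $\pi$ it says that $\Sigma$ is weakly trapped. Variable angles appear in \cite[Appendix A]{Ch} in connection with capillary surfaces, and in \cite{KKL} for compact creases.

Let $\R^n_+=\{x_n\geq0\}$ and $r=|x|$. Indices range over $1\leq i,k\leq n$ and $1\leq A\leq n-1$. The symbol $O_l(r^{-a})$ includes the corresponding decay of $l$ derivatives.

\begin{definition}
The data are \emph{asymptotically flat} if a closed region $\Me\subset M$ is identified with $\R^n_+\cap\{r\geq r_0\}$, with frontier $\{r=r_0\}$ and $\Sigma\cap\Me=\{x_n=0\}$, so that the following hold on $\Me$:
\begin{enumerate}
\item for some $\tau>(n-2)/2$ and some constant $\gamma_\infty$,
\[
f:=g-\delta=O_2(r^{-\tau}),\quad h=O_1(r^{-1-\tau}),\quad \alpha:=\gamma-\gamma_\infty=O_2(r^{-\tau}),
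\]
and $\alpha=0$ if $\gamma_\infty\in\{0,\pi\}$;
\item $\rho,J$ are integrable, and $\sigma,j$ are integrable along $\Sigma$.
\end{enumerate}
\end{definition}

We do not assume that $M\setminus\Me$ is bounded or that $\Sigma$ is connected. The words ``near infinity'' always refer to $\Me$. Set
\[
c=\cos\gamma_\infty,\quad s=\sin\gamma_\infty,\quad T=f-(\tr_\delta f)\delta,\quad p=h-(\tr_\delta h)\delta.
\]
Let $S_r$ be the coordinate hemisphere of radius $r$, and let $\mu=x/r$.

\begin{definition}
The \emph{energy-momentum vector} $(E,P)\in\R\times\R^{n-1}$ is given by
\begin{align*}
E&=\lim_{r\to\infty}\Big[\int_{S_r}(\partial_kT_{ik}-2c\,p_{in})\mu_i+\int_{\partial S_r}f_{An}\mu_A\Big],\\
P_A&=2\lim_{r\to\infty}\Big[s\int_{S_r}p_{Ai}\mu_i+\int_{\partial S_r}\alpha\,\mu_A\Big].
\end{align*}
\end{definition}

The limits exist by \eqref{charge} below. They are the invariants of \cite{AdLM} when $\gamma\equiv\pi/2$, and the combinations occurring in \cite{Ch,Liu} when $\gamma$ is constant.

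\begin{theorem}\label{main}
Every asymptotically flat initial data set satisfying the DECs has $E\geq|P|$.
\end{theorem}

\begin{definition}
A \emph{half pp-wave} is a spacetime with metric
\begin{equation}\label{pp}
\overline g=2\,du\,dv+F(u,y)\,du^2+|dy|^2,\qquad \Delta_yF\leq0,
\end{equation}
where $(u,v,y)\in\R^2\times\R^{n-1}$ and $\partial_v$ is future directed, on one of these domains:
\begin{enumerate}
\item $\{y_{n-1}\geq0\}$, with $\partial F/\partial y_{n-1}\leq0$ on the timelike wall $\{y_{n-1}=0\}$;
\item $\{u\geq0\}$ or $\{u\leq0\}$, with the null wall $\{u=0\}$.
\end{enumerate}
A \emph{slice} is a spacelike graph $v=v(u,y)$ over the whole range of $(u,y)$, with its induced data $(g,h,\gamma)$.
\end{definition}

\begin{theorem}\label{rigid}
Under the hypotheses of Theorem \ref{main}, $E=|P|$ if and only if the data are a slice of a half pp-wave. In that case one may take $F=0$, so that $M$ is a slice of a Minkowski half-space, provided that either
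\begin{enumerate}
\item $\tau>n-3$, which is automatic for $n=3,4$; or
\item $E=0$ and $0<\gamma_\infty<\pi$.
\end{enumerate}
For every $n\geq5$ and every $\gamma_\infty$ there are non-flat examples with $\tau=n-3$.
\end{theorem}

\begin{remark}
The rigidity statement of \cite{AdLM} assumes H\"older decay conditions on $g,h,\rho,J$ which force $\tau>n-3$, so it is contained in case (1). Without such a condition $\Sigma$ need not be totally geodesic, even if $\gamma\equiv\pi/2$; see the Appendix. Theorem \ref{rigid} also gives $E>|P|$ whenever $M$ is not diffeomorphic to $\R^n_+$. In particular, a compact trapped boundary component makes $(E,P)$ timelike, as suggested at the end of \cite[Section 5]{AdLM}.
\end{remark}

\section{The energy-momentum vector and deformations of the end}\label{ends}

Decreasing $\tau$, we assume $\tau<n-2$. Fix $0<\varepsilon<\min\{1/2,\,2\tau+2-n\}$. We call data \emph{strict} if they satisfy the DECs, $\rho>|J|$ everywhere, and $r^{n+\varepsilon}(\rho-|J|)$ has a positive lower bound near infinity.

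On the end, put $w=(f,h,\alpha)$. Then
\begin{equation}\label{lin}
\begin{gathered}
\Phi=\mathcal Lw+O(r^{-2-2\tau};r^{-1-2\tau}),\\
\mathcal Lw=\big(\tfrac12\partial_i\partial_kT_{ik},\ \partial_kp_{ik};\ \tfrac12\partial_nT_{nn}+\partial_AT_{An}-c\,p_{nn},\ \partial_A\alpha+s\,p_{An}\big).
\end{gathered}
\end{equation}
In particular $\mathcal Lw$ is integrable. Let $\mathcal K$ be the space of triples $K=(N,X,Z)$ in which $N=a+b_Ax_A$, $Z$ is a Killing field of $\R^{n-1}$, and
\[
X=sZ-cN\partial_n+cx_nb_A\partial_A.
\]
When $s=0$ we take $Z=0$ and omit the last component of $\mathcal L$, which vanishes. For $\Xi=(\Xi_0,\Xi_i;\Xi'_0,\Xi'_A)$ set
\[
\langle\Xi,K\rangle=\int_{\R^n_+}(N\Xi_0+X_i\Xi_i)+\int_{\partial\R^n_+}(N\Xi'_0+Z_A\Xi'_A).
\]
Integration by parts gives $\langle\mathcal Lw,K\rangle=0$ if $w$ has compact support. If $w$ comes from an end and is extended smoothly to $\R^n_+$, it gives instead
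\begin{equation}\label{charge}
NE+Z\cdot P=2\langle\mathcal Lw,K\rangle\qquad\text{for constant }K\in\mathcal K.
\end{equation}

Under the conformal change $(\tilde g,\tilde h,\tilde\gamma)=(e^{2\varphi}g,e^\varphi h,\gamma)$ we have
\begin{equation}\label{conf}
\begin{aligned}
e^{2\varphi}\tilde\rho&=\rho-(n-1)\Delta\varphi-\tfrac{(n-1)(n-2)}2|d\varphi|^2,& e^\varphi\tilde\sigma&=\sigma+(n-1)\partial_\nu\varphi,\\
e^\varphi\tilde J&=J+(n-1)h(\nabla\varphi,\cdot),&\tilde j&=j.
\end{aligned}
\end{equation}
By \emph{rescaling with $\psi$} we mean the case $e^\varphi=(1+\psi)^{2/(n-2)}$. Up to the positive factors $e^{2\varphi}$ and $e^\varphi$, this increases the pair $(\rho-|J|;\sigma-|j|)$ by at least
\[
\frac{2(n-1)}{(n-2)(1+\psi)}\,\mathcal S(\psi),\qquad\mathcal S(\psi):=(-\Delta\psi-|h||d\psi|;\ \partial_\nu\psi).
\]
Note that $\mathcal S(\psi_1+\psi_2)\geq\mathcal S(\psi_1)+\mathcal S(\psi_2)$.

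\begin{lemma}\label{super}
There is a bounded smooth $\psi=O_2(r^{2-n})$ such that both components of $\mathcal S(\psi)$ are positive everywhere and comparable to $(r^{-n-\varepsilon};r^{1-n-\varepsilon})$ near infinity.
\end{lemma}

\begin{proof}
For small $a>0$, the function $r^{2-n}-r^{2-n-\varepsilon}(1+ax_n/r)$ has these properties near infinity. Compose it with a concave nondecreasing function which is the identity near $0$ and is constant beyond a small value. This gives $\psi_0$ on $M$ with $\mathcal S(\psi_0)\geq0$.

Consider a coordinate ball $\{|x-x_0|<a\}$ centred at an interior point, in Fermi coordinates if it meets $\Sigma$. Let $\beta=-\exp(-\Lambda/(a^2-|x-x_0|^2))$ there and $\beta=0$ elsewhere. For large $\Lambda$, both components of $\mathcal S(\beta)$ are positive in the ball, except on a prescribed small neighbourhood of $x_0$. As $M$ is connected, the complement of a neighbourhood $U$ of infinity on which $\mathcal S(\psi_0)>0$ is covered by a sequence of such balls, each centred in $U$ or in an earlier ball. They may be chosen to avoid a smaller neighbourhood of infinity. Take $\psi=\psi_0+\sum\epsilon_l\beta_l$, with $\epsilon_l>0$ decreasing fast enough.
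\end{proof}

Rescaling with $\lambda\psi$, for small $\lambda>0$, thus turns data satisfying the DECs into strict data with $\sigma>|j|$. It changes $(E,P)$ by $O(\lambda)$.

\begin{lemma}\label{solve}
Let $\Xi$ be supported in $\{2\leq r\leq3\}$, with interior components in $C^1$ and boundary components in $C^2$. If $\Xi$ is orthogonal to $\mathcal K$, then $\Xi=\mathcal L(f,h,0)$ for some $f,h$ supported in $\{1<r<4\}$ with $\|f\|_{C^2}+\|h\|_{C^1}\leq C\|\Xi\|$.
\end{lemma}

\begin{proof}
We use Bogovskii's operator \cite{CM} on the full annulus in $\R^n$. It writes a $C^{l,1/2}$ function with zero integral and support in a fixed compact set as the divergence of a $C^{l+1,1/2}$ field supported in another fixed compact set, with a bound. Applied twice, it solves $\partial_i\partial_kT_{ik}=2\Xi_0$ when $\Xi_0$ is orthogonal to affine functions. If $(\Xi_i)$ is orthogonal to Killing fields, solve $\partial_kQ_{ik}=\Xi_i$ and then $2\partial_lC_{ikl}=Q_{ik}-Q_{ki}$ with $C_{ikl}=-C_{kil}$. The tensor $p_{ik}=Q_{ik}-\partial_l(C_{ikl}-C_{ilk}-C_{kli})$ is symmetric and has divergence $\Xi_i$.

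We now subtract from $\Xi$ successive terms $\mathcal Lw$, which preserves orthogonality to $\mathcal K$. Let $\chi(x_n)$ be a cut-off with small support, equal to $1$ near $0$.

If $s\neq0$, the choice $p_{An}=\chi\Xi'_A/s$ removes $\Xi'_A$. Then $\int\Xi_AZ_A=0$ for all Killing fields $Z$ of $\R^{n-1}$. If $s=0$, we reach the same condition with $p_{An}=\chi\zeta Z'_A$, where $\zeta\geq0$ is a fixed bump function on $\R^{n-1}$ and $Z'$ is a suitable Killing field. This is possible because $\int Z\cdot\dv p=-\int_{\R^{n-1}}\zeta Z\cdot Z'$.

Next, $p_{nn}=x_n\chi\,\Xi_n|_{x_n=0}$ makes $\Xi_n$ vanish on the boundary. The reflection of $(\Xi_i)$ is now Lipschitz and orthogonal to all Killing fields of $\R^n$. So it is the divergence of a reflection invariant $p\in C^{1,1/2}$, for which $p_{An}=0$ on the boundary. Subtracting this leaves only $\Xi_0$ and $\Xi'_0\in C^{1,1/2}$.

Remove $\Xi_0'$ by an extension $T_{nn}\in C^{2,1/2}$ with $\partial_nT_{nn}=2\Xi'_0$. The even extension of the remaining $\Xi_0\in C^{0,1/2}$ is orthogonal to affine functions. A reflection invariant $T$ removes it and contributes nothing on the boundary.
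\end{proof}

\begin{proposition}\label{glue}
Let $\mathcal D_1$ be strict data on $M$, and let $\mathcal D_2$ be strict data defined near infinity, with the same $\gamma_\infty$. Suppose that $E_2-E_1>|P_2-P_1|$. Then for large $R$ there are strict data equal to $\mathcal D_1$ outside $\{r\geq R/2\}$ and to $\mathcal D_2$ on $\{r\geq5R\}$, whose angle function lies between $\gamma_1$ and $\gamma_2$.
\end{proposition}

\begin{proof}
Let $\chi_R=\chi(r/R)$, where $0\leq\chi\leq1$, $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Put
\[
\Xi_R=\mathcal L\big(\chi_R(w_1-w_2)\big)-\chi_R\mathcal L(w_1-w_2).
\]
By \eqref{charge} and dominated convergence, every $K\in\mathcal K$ satisfies
\begin{equation}\label{moment}
\langle\Xi_R,K(\cdot/R)\rangle\longrightarrow\tfrac12\big(N(0)(E_2-E_1)+Z(0)\cdot(P_2-P_1)\big).
\end{equation}
Choose $q=(q_0,q',q_n)$ with
\[
q_0>|(q',q_n)|,\qquad2(q_0-cq_n)=E_2-E_1,\qquad2sq'=P_2-P_1.
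\]
One can take $q_n=cq_0$ if $s\neq0$, and $(q',q_n)=0$ if $s=0$. Let $\bar x$ be the point of norm $5/2$ on the ray through $(-cq',q_0-cq_n)$. Let $\zeta\geq0$ be a bump function of integral one, radial about $\bar x$, with small support. Then $\langle(\zeta q;0),K\rangle$ equals the right side of \eqref{moment}. The form $\int\zeta(N^2+|X|^2)$ is positive definite on $\mathcal K$. Hence there are affine maps $q_R\to q$ such that
\[
Q_R=\big(R^{-n}(\zeta q_R)(x/R);0\big)
\]
has the same pairings with $\mathcal K$ as $\Xi_R$. For large $R$, $Q_R$ satisfies the DEC inequalities.

Lemma \ref{solve} at scale $R$ solves $\mathcal Lw'=Q_R-\Xi_R$, with $w'$ supported in $\{R<r<4R\}$ and obeying the decay bounds of $w_1-w_2$ uniformly in $R$. Replace $w'$ by a close smooth approximation and let $w=\chi_Rw_1+(1-\chi_R)w_2+w'$. By \eqref{lin}, on this annulus
\[
\Phi=\chi_R\Phi_1+(1-\chi_R)\Phi_2+Q_R+O(R^{-2-2\tau};R^{-1-2\tau}).
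\]
Changing the metric used to measure $J$ and $j$ gives errors of the same size. Since the DEC cones are convex and $n+\varepsilon<2+2\tau$, we get $\rho-|J|\geq C^{-1}R^{-n-\varepsilon}$ and $\sigma-|j|\geq-CR^{-1-2\tau}$ there.

Finally rescale with $-C'R^{-1-2\tau}x_n\zeta_1(r/R)$, where $\zeta_1\geq0$ is supported in $(1/2,5)$ and equals $1$ on $[1,4]$. For large $C'$ this restores the boundary DEC, at an interior cost of $O(R^{-2-2\tau})$.
\end{proof}

We shall glue to the \emph{standard ends}
\begin{equation}\label{standard}
\begin{gathered}
g=(1+ar^{2-n}-r^{2-n-\varepsilon})^{\frac4{n-2}}\delta,\\
h=r^{1-n}\big(b\otimes\mu+\mu\otimes b-(b\cdot\mu)(\delta-(n-2)\mu\otimes\mu)\big),
\end{gathered}
\end{equation}
with $a\in\R$, $b\in\R^{n-1}$ and $\gamma\equiv\pi/2$. If $b=0$, any constant $\gamma$ is allowed. The tensor $h$ is trace free and divergence free for $\delta$. So these ends are strict near infinity, and $\sigma=j=0$ by reflection symmetry. Their $E$ and $P$ are fixed positive multiples of $a$ and $b$.

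\section{Bending and doubling}\label{bend}

We first remove the tilt at infinity.

\begin{proposition}\label{untilt}
Strict data with $0<\gamma<\pi$ and $E<|P|$ can be modified within $\Me$ into strict data with $0<\gamma<\pi$ which have a standard end with $a<0$ and $\gamma\equiv\pi/2$ near infinity.
\end{proposition}

\begin{proof}
In Minkowski space $(\mathbb L^{n,1},\overline\delta)$ consider the half-space $\{x_n+cx_0\geq0\}$. Its wall $\Pi$ meets $\{x_0=0\}$ at the angle $\gamma_\infty$ and consists of the vectors
\[
Y_{N,Z}=N\partial_0+sZ-cN\partial_n,\qquad\langle Y_{N,Z},Y_{N,Z}\rangle=s^2(|Z|^2-N^2).
\]
Fix $E'$ with $E<E'<|P|$ and define $\mathfrak p(Y_{N,Z})=NE'+Z\cdot P$. Then $\mathfrak p(\xi)<0$ for some future unit timelike $\xi\in\Pi$. Write $\mathfrak p=-\sum_la_l\langle\xi_l,\cdot\rangle$, with finitely many future unit timelike $\xi_l\in\Pi$ and $a_l\in\R$.

Let $\varsigma_l$ be a smooth radial function on $\xi_l^\perp$, equal to $|\cdot|^{-n-\varepsilon}$ outside a ball and with integral $a_l$. Let $U_l$ be the decaying radial solution of $-\Delta U_l=\varsigma_l$. Extend both constantly along $\xi_l$ and set
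\begin{equation}\label{model}
k=2\sum_lU_l\Big(\xi_l\otimes\xi_l+\frac{\overline\delta}{n-1}\Big).
\end{equation}
This is a sum of Newtonian fields, and its linearized Einstein tensor is $\dot G=\sum\varsigma_l\,\xi_l\otimes\xi_l$. Fix $\theta<1$ larger than the slope of $\xi^\perp$. Far out in $\{|x_0|\leq\theta r\}$ we have $k=O_\infty(r^{2-n})$, so $\overline g=\overline\delta+k$ has Einstein tensor $\dot G+O(r^{2-2n})$. Thus every graph of slope at most $\theta$ in this region satisfies $\rho-|J|\geq C^{-1}r^{-n-\varepsilon}$. The reflection in $\Pi$ is an isometry of $\overline g$. So $\Pi$ is totally geodesic, and $\sigma=j=0$ on every such graph by \eqref{wall}.

Let $\dot w$ be the derivative at $\lambda=0$ of the data induced on $\{x_0=0\}$ by $\overline\delta+\lambda k$. Then $\mathcal L\dot w=(\dot G(\partial_0,\cdot);0)$. The data induced by $\overline g$ differ from $\dot w$ by quadratic terms, which do not affect the fluxes. Since $\varsigma_l$ is even, \eqref{charge} shows that their energy-momentum $(E_2,P_2)$ satisfies
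\begin{equation}\label{modelcharge}
NE_2+Z\cdot P_2=2\int_{\R^n_+}\dot G(\partial_0,Y_{N,Z})=-\sum_la_l\langle\xi_l,Y_{N,Z}\rangle.
\end{equation}
Hence $(E_2,P_2)=(E',P)$, and Proposition \ref{glue} attaches this end to $M$.

Write $\xi^\perp=\{x_0=z\cdot x\}$. Beyond the gluing region replace $\{x_0=0\}$ by the graph $x_0=\chi(L^{-1}\log r)\,z\cdot x$, where $\chi$ increases from $0$ to $1$ on $[1,2]$. For large $L$ its slope is at most $\theta$, so the data remain strict. Near infinity the new slice is $\xi^\perp$, which is reflection invariant, so $\gamma\equiv\pi/2$ there. By \eqref{modelcharge} in the rest frame of $\xi$, its energy is $\mathfrak p(\xi)<0$. A second application of Proposition \ref{glue} attaches a standard end with the same momentum and a slightly larger energy.
\end{proof}

In the next two lemmas $t$ is the distance to $\Sigma$, and we use Fermi coordinates $g=dt^2+g_t$. The deformations take place in collars of variable width $\lambda:\Sigma\to(0,\infty)$. We take $\lambda=(\sum\epsilon_l\zeta_l)^2$ for a partition of unity $\{\zeta_l\}$. Away from a neighbourhood of infinity, where nothing will change, the quantities $\lambda$, $|d\lambda|^2/\lambda$ and $|\nabla^2\lambda|$ can then be made smaller than any given positive continuous function. This is what ``$\lambda$ small'' means. We may also keep $\lambda$ constant on the union of $\Sigma\cap\Me$ with a given compact set.

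\begin{lemma}\label{straight}
Suppose that $\rho>|J|$, $0<\gamma<\pi$, and $\gamma\equiv\pi/2$ near infinity. Then there are complete data on $M$, unchanged near infinity and with the same metric on $\Sigma$, such that
\[
\tilde\gamma\equiv\pi/2,\qquad\tilde\rho>|\tilde J|,\qquad(\tilde\sigma,\tilde j)=(\sigma,j)/\sin\gamma.
\]
\end{lemma}

\begin{proof}
Consider $\overline g=-dx_0^2+g+2x_0h+x_0^2Q$ near $\{0\}\times M$. Along $M$ the covector $G(\partial_0,\cdot)=(\rho,J)$ is independent of $Q$. The spatial part of $G$ is $Q-(\tr Q)g$ plus terms independent of $Q$. So we can choose $Q$ with $G=\rho^{-1}(\rho,J)\otimes(\rho,J)$ along $M$. Then $G(V,W)>0$ for all nonzero future causal $V,W$. This persists in a neighbourhood of $M$, and every spacelike hypersurface in that neighbourhood has $\tilde\rho>|\tilde J|$.

Take the graph $x_0=-\cos\gamma\,\lambda\Theta(t/\lambda)$, where $\Theta$ is supported in $[0,1)$, $\Theta(0)=0$, $\Theta'(0)=1$ and $|\Theta'|\leq1$. For small $\lambda$ it lies in the neighbourhood, and its metric is at least $\frac12(\sin^2\gamma\,dt^2+g_0)$ on $\{t\leq\lambda\}$. The proper map which collapses this collar onto $\Sigma$ and stretches $\{\lambda\leq t\leq2\lambda\}$ over $\{t\leq2\lambda\}$ is Lipschitz from the new metric to $g$. So the new metric is complete. The boundary is still $\Sigma$, with $\tilde\nu=m/\sin\gamma$ and $\tilde\n=\ell/\sin\gamma$. The last assertion follows from \eqref{wall}.
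\end{proof}

\begin{lemma}\label{double}
Consider strict data with $\gamma\equiv\pi/2$ and a standard end. Suppose that $\sigma>|j|$ outside the union of $\Me$ and a compact set. Then the double of $M$ carries smooth complete data with $\rho>|J|$, given by \eqref{standard} near infinity.
\end{lemma}

\begin{proof}
Here $\sigma=H$, $j=h(\partial_t,\cdot)|_{T\Sigma}$ and $\partial_tg_t|_{t=0}=-2\II$. Let $\Theta$ be convex, with $\Theta'(0)=-1$ and $\Theta=0$ on $[1,\infty)$. With $z=t/\lambda$, put
\[
\tilde g=g-2\lambda\Theta(z)\II-\lambda^2\Lambda(x,z)g_0,\qquad\tilde h=h+\Theta'(z)(dt\otimes j+j\otimes dt).
\]
The function $\Lambda$ on $\Sigma\times[0,\infty)$ will satisfy $\partial_z\Lambda(x,0)=0$ and vanish for large $z$, locally uniformly in $x$. Thus $\partial_t\tilde g_t$ and $\tilde h(\partial_t,\cdot)|_{T\Sigma}$ vanish on $\Sigma$.

The scalar curvature of $dt^2+g_t$ is $R_{g_t}-\tr\partial_t^2g_t$ plus a quadratic expression in $\partial_tg_t$. The only unbounded part of $\tilde J$ is $\lambda^{-1}\Theta''(j-z\langle j,d\lambda\rangle dt)$. Hence there is a continuous function $C(x)$, independent of $\Lambda$, such that for small $\lambda$
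\[
\tilde\rho-|\tilde J|\geq\frac{n-1}2\partial_z^2\Lambda+
\begin{cases}
\lambda^{-1}\Theta''\big(H-(1+|d\lambda|)|j|\big)-C(x),&z\leq1,\\
\frac12(\rho-|J|)(x,0),&z\geq1.
\end{cases}
\]
Choose $\Lambda$ with $\partial_z^2\Lambda>C(x)\geq0$ for $z\leq1$, and with $(n-1)\partial_z^2\Lambda>-(\rho-|J|)(x,0)$ for all $z$. This is possible if its support in $z$ is long enough. Near infinity $\II$ and $j$ vanish, so the second estimate holds for all $z$ and we may cut $\Lambda$ off there. Now take $\lambda$ small, and constant on a neighbourhood of $\{H=|j|\}$. Then $H\geq(1+|d\lambda|)|j|$, so $\tilde\rho>|\tilde J|$. Also $\tilde g\geq g/2$.

On the double, $\tilde g$ is $C^2$ and $\tilde h$ is locally Lipschitz. Mollifying $\tilde h$ mollifies $\tilde J$ up to a locally uniformly small error, so by convexity the strict inequality survives. Finally approximate $\tilde g$ by a smooth metric in the fine $C^2$ topology. No smoothing is needed near infinity.
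\end{proof}

\section{The mass inequality}\label{ineq}

In this section a \emph{full end} is the complement of a ball in $\R^n$, with
\[
g=(1+ar^{2-n})\delta+O_\infty(r^{2-n-\varepsilon}),\qquad h=O_\infty(r^{1-n}),\qquad\tr h=0.
\]
We use the following known results.

\begin{itemize}
\item[(A)] If $M$ is the union of a full end and a compact set, $\rho>|J|$, and $H>\tr_\Sigma h$ on the possibly empty boundary, then $a\geq0$. For empty boundary this is due to \cite{SY} when $n=3$ and to \cite[Theorem 1.1]{BW} when $n\geq4$. With boundary it is in \cite[Theorem 1.3]{LLU} for $n\leq7$ and in \cite[Corollary 4.1]{Ts} for all $n$.
\item[(B)] If $M$ is complete, spin and boundaryless, with $\rho\geq|J|$, then $a\geq0$ for any full end \cite{CLZ}.
\item[(C)] Let $n\geq4$, and let $M$ be the union of a full end and a compact set, without boundary. There are a neighbourhood $\mathcal E$ of infinity, a compactly supported function $\zeta$ and a constant $C$, where $\mathcal E$ depends only on the end, with the following property. For each $\lambda>0$ there are a function $u=O_\infty(r^{3-n})$, with $|u|\leq C$ on $\mathcal E$, and a one-form $\omega=O_\infty(r^{3-2n})$, such that $\check g=g+du^2$ satisfies
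\[
\tfrac12R_{\check g}-|\omega|_{\check g}^2+\dv_{\check g}\omega\geq\rho-|J|-\lambda^2u^2|d\zeta|^2-n\lambda^2\zeta^2|u||h|.
\]
Here $u$ solves a regularized Jang equation. See \cite[Propositions 2.11 and 2.12]{BW} and the proof of \cite[Proposition 2.14]{BW}; these steps use no energy condition.
\end{itemize}

When $M\setminus\Me$ is bounded, as in \cite{AdLM}, only the boundaryless case of (A) is needed. Further ends are handled by the next lemma, which adapts the way the shielding of \cite{LUY} is used in \cite{BW}.

\begin{lemma}\label{energy}
Complete boundaryless oriented data with $\rho>|J|$ have $a\geq0$ in any full end.
\end{lemma}

\begin{proof}
For $n=3$ use (B). Let $n\geq4$ and $Q=(\rho-|J|)/2$. Let $q>0$ be a lower bound for $Q$ at the points outside $\mathcal E$ within distance $2$ of $\mathcal E$. For some $D>1$ there is a smooth nondecreasing $b:[0,D)\to[0,\infty)$ which vanishes near $0$, blows up at $D$, and satisfies $2b'<q$ on $[0,1]$ and $2b'\leq b^2/4$ on $[1,D)$.

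Cut $M$ along a compact hypersurface beyond distance $D+1$ from $\mathcal E$, cap it off, and extend $g,h$ arbitrarily over the cap. Apply (C). Since $\check g\geq g$ and $|du|_{\check g}\leq1$, the $\check g$-neighbourhood of $\mathcal E$ of radius $D+1$ avoids the cap, and $|u|\leq C+D+1$ on it. For small $\lambda$ we therefore have $\frac12R_{\check g}-|\omega|^2+\dv\omega\geq Q$ there. From now on we compute with $\check g$.

Let $t\geq0$ be a close smooth approximation of the distance to $\mathcal E$, with $|dt|\leq2$ and with $D$ as a regular value. Let $\Omega$ be the component of $\{t\leq D\}$ containing $\mathcal E$. Minimize $\int_\Omega|dv+v\omega|^2$ among functions $v\to1$ at infinity. On functions vanishing at infinity, this form is a compact perturbation of the Dirichlet form and has trivial kernel. So it is coercive and a minimizer exists. The minimizer is positive, by comparison with $|v|$ and the maximum principle. It solves $\Delta v=(|\omega|^2-\dv\omega)v$, and $v=1+a'r^{2-n}+O_\infty(r^{2-n-\varepsilon})$. Integration by parts shows that the minimum is a negative multiple of $a'$, so $a'\leq0$.

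Apply \eqref{conf} to the data $(\check g,-\frac{b(t)}{n-1}\check g)$ with $\varphi=\frac1{n-1}\log v$. This gives
\[
e^{2\varphi}(\tilde\rho-|\tilde J|)\geq Q+\tfrac12|d\log v|^2+\tfrac12b^2-2b'-\tfrac b{n-1}|d\log v|\geq Q+\tfrac14b^2-2b'>0.
\]
Since $b$ blows up, the boundary condition in (A) holds on $\{t=D'\}$ for $D'$ close to $D$. Thus $a+2a'/(n-1)\geq0$, and $a\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E<|P|$. By Lemma \ref{super} we may assume that the data are strict and $\sigma>|j|$. If $s=0$, then $P=0$ and $E<0$. In that case we use Proposition \ref{glue} to attach a standard end with $b=0$ and $a<0$, and rescale again to recover $\sigma>|j|$. Then $h=0$ near infinity.

Now replace $\gamma$ by $\gamma+\zeta(\pi/2-\gamma)$, where $\zeta\geq0$ is positive on $\{\sin\gamma=0\}$. Near infinity we take $\zeta=0$ if $s\neq0$, and $\zeta$ constant if $s=0$. In both cases $(E,P)$ is unchanged, and so is $(\sigma,j)$ near infinity. Elsewhere we take $\zeta$ small in the fine $C^1$ topology, so that $\sigma>|j|$ persists. We have thus arranged $0<\gamma<\pi$.

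Apply Proposition \ref{untilt}, Lemma \ref{straight} and Lemma \ref{double} in this order. The result is a complete boundaryless data set with $\rho>|J|$ and a full end with $a<0$. This contradicts Lemma \ref{energy}.
\end{proof}

\section{The equality case}\label{equal}

Assume that $E=|P|$. Choose a unit vector $Z_\infty\in\R^{n-1}$ for which
\[
\mathfrak m:=\tfrac12(E+Z_\infty\cdot P)
\]
vanishes, and let $X_\infty=sZ_\infty-c\,\partial_n$, which is a unit vector. By Theorem \ref{main}, our data minimize $\mathfrak m$ subject to the DECs.

Let $\mathcal V$ be the space of smooth variations $v=(\dot g,\dot h,\dot\gamma)$ with the following properties. They are supported in the union of $\Me$ and a compact set, they decay with rate $n-2$ in place of $\tau$, and $\mathcal Lv=0$ near infinity. Moreover $\dot\gamma$ is supported where $\sin\gamma$ is bounded away from zero. For the data $(g,h,\gamma)+\lambda v$, we compose $J$ and $j$ with the inverse square root of the new metric relative to the old one. Their norms can then be measured with $g$. Let $D\Phi(v)$ be the derivative of the resulting densities at $\lambda=0$. It is $O(r^{-n-\tau};r^{1-n-\tau})$.

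\claim1 \emph{There are Radon measures $(N,X)$ on $M$ and $(N',Z)$ on $\Sigma$, with $N\geq|X|$, $N'\geq|Z|$ and $\int_{\Me}r^{-n-\varepsilon}N<\infty$, whose pairing with $D\Phi(v)$ is $\dot{\mathfrak m}(v)$ for all $v\in\mathcal V$. Moreover}
\begin{equation}\label{slack}
N\rho+J(X)=0,\qquad N'\sigma+j(Z)=0.
\end{equation}

\begin{proof}
Take $\psi$ from Lemma \ref{super}. Let $\mathcal X$ be the completion of the compactly supported continuous quadruples in the norm $\sup|\Xi|/\mathcal S(\psi)$, each part being divided by the matching component. Then $D\Phi(\mathcal V)\subset\mathcal X$. Let $\mathcal C$ be the convex cone of those $\Xi\in\mathcal X$ for which $\Phi+\lambda\Xi$ satisfies the DEC inequalities for small $\lambda>0$.

Take $v\in\mathcal V$ and $\Xi\in\mathcal C$, and let $d=\|D\Phi(v)-\Xi\|$. The data $(g,h,\gamma)+\lambda v$ violate the DECs by at most $(\lambda d+O(\lambda^2))\mathcal S(\psi)$. For small $\lambda$, the pair $\mathcal S(\psi)$ of the varied data is at least half of the original one. So rescaling with $C(\lambda d+O(\lambda^2))\psi$ restores the DECs. Theorem \ref{main} now gives
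\[
\dot{\mathfrak m}(v)+C\|D\Phi(v)-\Xi\|\geq0,
\]
with $C$ independent of $v$ and $\Xi$. Therefore
\[
\Xi'\longmapsto\inf\big\{\dot{\mathfrak m}(v)+C\|\Xi'-D\Phi(v)+\Xi\|:v\in\mathcal V,\ \Xi\in\mathcal C\big\}
\]
is a finite sublinear functional on $\mathcal X$. By Hahn-Banach it dominates a linear functional. That functional is bounded, is nonnegative on $\mathcal C$, and sends $D\Phi(v)$ to $\dot{\mathfrak m}(v)$. Represent it by measures. The cone $\mathcal C$ contains all quadruples satisfying the DEC inequalities. It also contains $\pm(\zeta\rho,\zeta J;0)$ and $\pm(0;\zeta\sigma,\zeta j)$ for compactly supported $\zeta$. This gives the inequalities and \eqref{slack}.
\end{proof}

\claim2 \emph{The pair $(N,X)$ is smooth up to $\Sigma$, and $\mathscr L_Xg=-2Nh$. Put $\mathsf E=dN+h(X,\cdot)$. Then $N'=N\,d\Sigma$, and almost everywhere on $\Sigma$}
\begin{equation}\label{bdry}
X=N\cos\gamma\,\nu+\sin\gamma\,Z,\qquad\mathsf E(\nu)=0,\qquad NB=-Z\odot j,
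\end{equation}
\emph{where $Z\odot j=\frac12(Z\otimes j+j\otimes Z)$.}

\begin{proof}
Regard the multipliers as fixed generalized functions and vector fields, and let
\[
\mathcal F=\int_M(N\rho+J(X))\,dM+\int_\Sigma(N'\sigma+j(Z))\,d\Sigma.
\]
By \eqref{slack}, varying the volume elements has no effect. So for compactly supported $(\dot g,\dot h,0)$, Claim 1 reads
\begin{equation}\label{EL}
\dot{\mathcal F}=\tfrac12\int_M\dot g(X,J)+\tfrac12\int_\Sigma\dot g(Z,j).
\end{equation}
Interior variations of $h$ give $\mathscr L_Xg=-2Nh$. Interior variations of $g$ express $\nabla^2N-(\Delta N)g$ by lower order terms. Differentiating the first equation, as for Killing fields, we obtain a system of the form
\begin{equation}\label{ode}
\nabla^2(N,X)=h*\nabla(N,X)+({\rm Rm}+\nabla h+h*h)*(N,X).
\end{equation}
Thus $(N,X)$ is smooth in the interior. Integrating along normal geodesics extends it smoothly to $\Sigma$.

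The measure $N$ does not charge $\Sigma$. To see this, take $\dot g=\lambda^2\Theta(t/\lambda)\zeta g$, where $t$ is the distance to $\Sigma$, $\zeta$ and $\Theta$ have compact support, and $\Theta(z)=z^2$ near $0$. As $\lambda\to0$, $\dot\rho$ tends boundedly to $-(n-1)\zeta1_\Sigma$, and the other components tend to zero.

Arbitrary variations of $h$ now give $X\,d\Sigma=N'\cos\gamma\,\nu+\sin\gamma\,Z$. Recall that
\[
2\dot H=(d\tr\dot g-\dv\dot g)(\nu)-\dv_\Sigma\big(\dot g(\nu,\cdot)|_{T\Sigma}\big)-\langle\II,\dot g\rangle.
\]
Variations with $\dot g=0$ along $\Sigma$ therefore give $N'=N\,d\Sigma$. In particular $Z$ is a vector field with $|Z|\leq N$.

Finally let $\dot g(\nu,\cdot)=0$ along $\Sigma$, so that $\nu$ does not vary. After integrating $J(X)$ by parts, $\mathcal F$ has the same variation as
\begin{equation}\label{action}
\int_M\big(N\rho-\tfrac12\langle\pi,\mathscr L_Xg\rangle\big)dM+\int_\Sigma\big(NH+d\gamma(Z)\big)d\Sigma.
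\end{equation}
The boundary terms in \eqref{EL} give, on $T\Sigma$,
\[
\big(\partial_\nu N+NH+d\gamma(Z)\big)g-N\II-N\cos\gamma\,\pi=Z\odot j.
\]
By \eqref{slack}, $N\sigma+d\gamma(Z)=\sin\gamma\,h(\nu,Z)$. So the last equation says $\mathsf E(\nu)g=NB+Z\odot j$. The right side has trace $N\sigma+j(Z)=0$, which proves \eqref{bdry}.
\end{proof}

\claim3 \emph{We have $(N,X)=(1,X_\infty)+O_2(r^{-\tau})$, and $N>0$ on $M$.}

\begin{proof}
We argue as in \cite{BC}. For $\mathsf Y=(N,X)$, equation \eqref{ode} gives
\[
|\partial^2\mathsf Y|\leq Cr^{-1-\tau}\big(|\partial\mathsf Y|+|\mathsf Y|/r\big).
\]
By Gronwall's inequality along rays the bracket is bounded. So $\partial\mathsf Y$ tends to a constant matrix. If it were nonzero, $N\geq|\mathsf Y|/2$ would grow linearly on an open cone, contrary to $\int r^{-n-\varepsilon}N<\infty$. Hence $\partial\mathsf Y=O(r^{-\tau})$. Finitely many iterations give $\mathsf Y=\mathsf Y_0+O_2(r^{-\tau})$ with $\mathsf Y_0$ constant. By \eqref{bdry}, $\mathsf Y_0$ comes from a constant $K_0=(N_0,X_0,Z_0)\in\mathcal K$.

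Apply Claim 1 to $(1-\chi_R)v$ and let $R\to\infty$. By \eqref{charge},
\[
\dot E+Z_\infty\cdot\dot P=N_0\dot E+Z_0\cdot\dot P.
\]
The variation $\dot g=r^{2-n}\delta$ gives $N_0=1$. If $s\neq0$, the linear fields \eqref{model} with compactly supported $\varsigma_l$ realize every $(\dot E,\dot P)$, so $Z_0=Z_\infty$.

Suppose that $N$ vanishes at a point. Then $X=0$ and $dN=0$ there; at a boundary point this uses $\mathsf E(\nu)=0$. Since $|X|\leq N$, also $\nabla X=0$ there. Then \eqref{ode} forces $N\equiv0$, a contradiction.
\end{proof}

Consider the Killing development of the data, that is, $\R\times M$ with
\[
\overline g=-N^2dt^2+g_{ik}(dx^i+X^idt)(dx^k+X^kdt).
\]
It induces $(g,h)$ on $\{t=0\}$ and has the causal Killing field $Y=\partial_t=N\n+X$. Let $\phi=N^2-|X|^2\geq0$. From \eqref{slack} and the DECs,
\[
J=-\rho X/N,\qquad\rho\phi=0,\qquad j=-\sigma Z/N,\qquad\sigma(N^2-|Z|^2)=0.
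\]
The bulk term of \eqref{action} is stationary in $h$ at $h=-\mathscr L_Xg/2N$. There it equals half the Einstein-Hilbert action of $\overline g$ per unit time, up to a divergence. So \eqref{EL} says that the spatial part of the Einstein tensor is $-X\odot J/N$. Together with the constraints, this gives
\begin{equation}\label{dust}
\Ric_{\overline g}=\rho N^{-2}\,Y\otimes Y,\qquad\Ric_{\overline g}(Y,\cdot)=0.
\end{equation}
Along $\Sigma$ we have $Y=N\ell+\sin\gamma\,Z$, and
\begin{equation}\label{bdry2}
B=\sigma N^{-2}Z\otimes Z\geq0,\qquad\langle Y,m\rangle=0,\qquad\onabla_mY=0.
\end{equation}
For the last identity, note that $\onabla Y$ is skew and $\langle\onabla_\nu Y,\n\rangle=-\mathsf E(\nu)=0$. For $V\in T\Sigma$, \eqref{wall} gives $\langle\onabla_VY,m\rangle=-\sin\gamma\,(Nj(V)+B(V,Z))=0$.

By \eqref{dust}, the two-form $\onabla Y$ is divergence free. Its electric part is $\mathsf E$ and its magnetic part is $\mathsf B=\nabla X+Nh$. In the coordinates $(t,x)$ put $\mathsf F^{ik}=N\onabla{}^iY^k$. Then
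\begin{equation}\label{maxwell}
\dv\mathsf E=0,\qquad\dv\mathsf F=0,\qquad\mathsf F(\nu,\cdot)=0\ \text{ on }\Sigma.
\end{equation}
Let $\mathsf a=g^{-1}-N^{-2}X\otimes X\geq0$ and $\mathcal W=N\mathsf a\,d\phi-4\phi\mathsf E$. We have $d\phi=2N\mathsf E-2\mathsf B(\cdot,X)$. The Bochner formula for $Y$ reads $\dv(N\mathsf a\,d\phi)=N(4|\mathsf E|^2-2|\mathsf B|^2)$. Hence, as in \cite{HH},
\begin{equation}\label{bochner}
-N^{-1}\dv\mathcal W=4\big|\mathsf E-\mathsf B(\cdot,X/N)\big|^2+\big(2|\mathsf B|^2-4|\mathsf B(\cdot,X/N)|^2\big)\geq0.
\end{equation}
On $\Sigma$, \eqref{bdry2} gives $\mathsf a(d\phi,\nu)=m(\phi)=0$. Thus $\langle\mathcal W,\nu\rangle=0$.

\claim4 \emph{The function $\phi$ vanishes near infinity.}

\begin{proof}
By Claim 3, $\phi=O_2(r^{-\tau})$. Take linear coordinates $(u_0,y)$ with $u_0=X_\infty\cdot x$ and with $y$ orthonormal on the levels of $u_0$. We take $y_{n-1}=x_n/s$ if $s\neq0$, and $y=(x_A)$ if $s=0$. Then $\mathsf a=\sum\partial_{y_A}\otimes\partial_{y_A}+O_2(r^{-\tau})$. Let $\varrho=(u_0^2+|y|^2)^{1/2}+\lambda x_n$, with $\lambda>0$ small.

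We first show that the outward flux of $\mathcal W$ through $\{\varrho=R\}$ is nonnegative. Since $d\phi=-2\langle\onabla Y,Y\rangle$,
\[
\mathcal W=-2\mathsf F(\cdot,du_0)+O(r^{-1-2\tau}).
\]
By \eqref{maxwell}, the form $*\mathsf F$ is closed and pulls back to zero on $\Sigma$. So $\int_{\{\varrho=R\}}du_0\wedge*\mathsf F=0$ by Stokes' theorem, and the flux of $\mathcal W$ tends to zero. It is nonincreasing in $R$ by \eqref{bochner}, hence nonnegative.

Next we show that, for some $\tau'>1$,
\begin{equation}\label{average}
\int_{\{R\leq\varrho\leq2R\}}\phi=O(R^{n-\tau'}).
\end{equation}
For $n\geq4$ take $\tau'=\tau$. Let $n=3$. By \eqref{bochner}, $\Delta_y\phi=O(r^{-2-2\tau})$. If $s\neq0$, also $\partial\phi/\partial y_2=O(r^{-1-2\tau})$ on $\Sigma$. Let $\bar\phi(z)$ be the mean of $\phi$ over the circle or half circle $|y|=z$ in a level of $u_0$. For large $z$, the divergence theorem on $\{|y|\geq z\}$ gives $z\bar\phi'=O(z^{-2\tau})$. So $\bar\phi=O(z^{-2\tau})$ uniformly in $u_0$. Since $\tau<1$, this gives \eqref{average} with $\tau'=2\tau$.

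Fix $\kappa>0$ with $n-1-\tau'<\kappa<n-2$, and let $V=\varrho^{-\kappa}d\varrho$. For $\lambda=0$ we have $\dv_y(\varrho^{-\kappa}\nabla_y\varrho)\geq(n-2-\kappa)\varrho^{-\kappa-1}$. So for small $\lambda$ and large $R_0$,
\[
\dv(N\mathsf aV)+4\langle\mathsf E,V\rangle>0\qquad\text{on }\{\varrho\geq R_0\}.
\]
We may also assume $\mathsf a(V,\nu)\leq0$ on $\Sigma$ there. Indeed $\mathsf a(d\varrho,\nu)\to-\lambda s^2$, and $\mathsf a\nu=0$ when $s=0$. By the coarea formula, $\int_{\{R_0\leq\varrho\leq R\}}\langle\mathcal W,V\rangle\geq0$. Integrating by parts and dropping the terms on $\Sigma$ and $\{\varrho=R_0\}$, which have a favourable sign, we find
\[
\int_{\{R_0\leq\varrho\leq R\}}\phi\,\big(\dv(N\mathsf aV)+4\langle\mathsf E,V\rangle\big)\leq CR^{-\kappa}\int_{\{\varrho=R\}}\phi.
\]
By \eqref{average}, the right side tends to zero along a sequence $R\to\infty$.
\end{proof}

Let $\mathcal O$ be the interior of $\{\phi=0\}$ relative to $M$, with the boundary points where $\sin\gamma=0$ removed. On $\mathcal O$ both terms in \eqref{bochner} vanish. This means
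\begin{equation}\label{eta}
\onabla Y=\eta\otimes Y-Y\otimes\eta,\qquad\eta=\mathsf E/N,\qquad\eta(X)=\eta(\n)=0.
\end{equation}
So $X^\perp$ is integrable on $\mathcal O$. Its leaves are transverse to $\Sigma$, because $\langle X,\nu\rangle=N\cos\gamma$. Since $\nabla X=-Nh$ on $X^\perp$, they are totally geodesic for the torsion free connection
\[
\nabla'=\nabla-h\otimes X/N,
\]
which induces their Levi-Civita connection. The second fundamental form of $\Sigma$ for $\nabla'$ is $B$. By \eqref{bdry2}, the boundary of each leaf is totally geodesic in the leaf.

\claim5 \emph{Every leaf $L$ of $\mathcal O$ is metrically complete.}

\begin{proof}
We make two observations. First, let $z$ be the distance to $\Sigma$ along a $\nabla'$-geodesic in $M$. Since $B\geq0$, we have $z''\leq C(z+|z'|)$ near $\Sigma$. By Hopf's lemma, a geodesic coming from the interior can only reach $\Sigma$ transversally.

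Second, \eqref{bochner} says that $\dv(N\mathsf a\,d\phi)-4\langle\mathsf E,d\phi\rangle\leq0$. By Hopf's lemma, any exterior normal to $\{\phi=0\}$ at an interior point of $M$ lies in the kernel of $\mathsf a$. Bony's theorem \cite{Bo} states that a closed set is invariant under a smooth field orthogonal to all its exterior normals. So in the interior of $M$ the set $\{\phi=0\}$, and hence $\mathcal O$, is invariant under the flow of $\mathsf a\beta$ for every one-form $\beta$.

Consider an embedded $\nabla'$-geodesic segment in $\{\phi=0\}$ which is orthogonal to $X$ and starts in the interior of $L$. It meets $\Sigma$ at most at its endpoint, and transversally, so $\sin\gamma\neq0$ there. It is an integral curve of some $\mathsf a\beta$, and the nearby integral curves fill a neighbourhood of it. So it lies in $\mathcal O$, and therefore in $L$.

Now let $\mathsf c:[0,1)\to\operatorname{int}L$ have finite length. It has a limit $\mathsf c(1)\in M$, and it suffices to show that $\mathsf c(1)\in\mathcal O$. Extend $\nabla'$ across $\Sigma$ and shorten $\mathsf c$ so that it lies in a convex normal neighbourhood. Let $\mathsf c_a$ be the geodesic from $\mathsf c(0)$ to $\mathsf c(a)$. The set of $a<1$ with $\mathsf c_a\subset\operatorname{int}L$ is open, because $L$ is totally geodesic. It is closed by the previous paragraph. So it is all of $[0,1)$, and the previous paragraph applies to $\mathsf c_1$ as well.
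\end{proof}

\claim6 \emph{On $\mathcal O$ the field $Y$ is parallel and the leaves are Ricci flat.}

\begin{proof}
By \eqref{eta}, $d\eta\wedge Y=0$, so $\eta$ is closed on a leaf $L$. The second fundamental form of $L$ in spacetime is $h\otimes Y/N$, which is null. So the curvature of $L$ is the restriction of $\overline R$. Let $\underline Y$ be the other null normal, with $\langle Y,\underline Y\rangle=-1$. The identity $\onabla{}^2_{V,W}Y=\overline R(V,Y)W$ and \eqref{eta} give
\[
\langle\overline R(Y,V)W,\underline Y\rangle=(\nabla^L\eta+\eta\otimes\eta)(V,W),\qquad V,W\in TL.
\]
Thus \eqref{dust} and $\dv(N\eta)=0$ become
\begin{equation}\label{qe}
\Ric_L=2\nabla^L\eta+2\eta\otimes\eta,\qquad\dv_L\eta+2|\eta|^2=0.
\end{equation}
For the second equation we used, with $e=X/N$, that $\nabla_ee=-\eta-h(e,\cdot)$ and $d\log N=\eta-h(e,\cdot)$ on $TL$.

These are steady quasi-Einstein equations, and we argue as in \cite{Ca}. Put $\Delta_\eta=\Delta_L+2\nabla_\eta$. Bochner's formula and \eqref{qe} give $\Delta_\eta|\eta|^2\geq4|\eta|^4$. The first equation in \eqref{qe} gives $\Delta_\eta d\leq n/d$ in the barrier sense, where $d$ is the distance from an interior point \cite{Q}.

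The closed form $\eta$ is tangent to the totally geodesic boundary $\partial L$, so $|\eta|^2$ has zero normal derivative. Minimizing geodesics reach $\partial L$ transversally. Hence $(R^2-d^2)^2|\eta|^2$ cannot have a positive maximum over $\{d\leq R\}$ on $\partial L$. At an interior maximum, the two differential inequalities bound it by $C(n)R^2$. Letting $R\to\infty$ gives $\eta=0$.
\end{proof}

If $s\neq0$, let $I=\R$ and $\mathbb E=\R^{n-1}_+$. If $s=0$, let $I=\{-cu\geq0\}$ and $\mathbb E=\R^{n-1}$.

\claim7 \emph{There is a diffeomorphism $\Psi:I\times\mathbb E\to M$ with $\Psi^*X=du$ which is isometric on each $\{u\}\times\mathbb E$. The field $Y$ is null and parallel everywhere.}

\begin{proof}
Near infinity $X$ is closed, so $X=du$ with $du\to du_0$. If $s=0$, we normalize $u=0$ on $\Sigma$. Then $(u,y)$ is a chart from a neighbourhood of infinity onto the complement of a compact cylinder in $I\times\mathbb E$. For $a$ in the interior of $I$, the level $\{u=a\}$ of this chart lies in a leaf $L_a$, and its metric tends to the Euclidean one.

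The leaf $L_a$, doubled if it has a boundary, is complete and Ricci flat. The doubled metric is $C^2$, hence smooth in harmonic coordinates. Each level that it contains contributes at least $1$ to its asymptotic volume ratio. By the Bishop-Gromov theorem, $L_a$ is isometric to $\mathbb E$ and contains only one level.

Choose a far curve $o(a)=(a,y_0)$, lying in $\Sigma$ if $s\neq0$. Choose orthonormal frames $e_A(a)$ of $X^\perp$ along it, with $e_{n-1}$ the inward conormal if $s\neq0$. Using the exponential map of $\nabla'$, set
\[
\Psi(a,y)=\exp'_{o(a)}\big(y_Ae_A(a)\big).
\]
If $s=0$ and $a=0$, these geodesics exist as limits, by the completeness of $M$. They stay in $\Sigma$ by the first observation in Claim 5. Thus $\Psi$ is smooth, isometric in $y$, and maps boundary to boundary.

The form $\Psi^*X$ is closed, vanishes on the $y$-directions, and equals $da$ along $y=0$. So it equals $da$, and $\Psi$ is a local diffeomorphism. It is injective because the $L_a$ are distinct.

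The image contains a closed neighbourhood $U$ of infinity with compact frontier. For $s=0$ this uses that the local isometry $\Psi(0,\cdot)$ covers a component of $\Sigma$. The set $\Psi^{-1}(U)$ is closed and noncompact, with compact frontier. Since $I\times\mathbb E$ has one end, its complement is bounded. So the image of $\Psi$ is the union of $U$ and a compact set. Being open and closed, it is $M$. In particular $\mathcal O$ is dense, and Claim 6 gives the last assertion.
\end{proof}

\claim8 \emph{The Killing development is a half pp-wave, and $M$ is a slice of it.}

\begin{proof}
In the coordinates of Claim 7,
\[
\overline g=2\,du\,dt+F_0\,du^2+2W_A\,dy_A\,du+|dy|^2.
\]
Let $\Omega_{AB}=\partial_AW_B-\partial_BW_A$, where $\partial_A=\partial/\partial y_A$. Modulo $Y$, we have $\onabla_{\partial_C}\partial_A=0$ and $\onabla_{\partial_u}\partial_A=\frac12\Omega_{AB}\partial_B$. Hence
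\[
\langle\overline R(\partial_C,\partial_u)\partial_A,\partial_B\rangle=\tfrac12\partial_C\Omega_{AB}.
\]
By \eqref{dust}, the closed form $\Omega$ is also coclosed on each leaf. As the leaves are flat, $\partial_u$ may be replaced by $X/N^2$ in the last formula. The Gauss equation of $M$ then gives $\partial_C\Omega\to0$ as $|y|\to\infty$.

If $s\neq0$, \eqref{bdry2} reads $B=\sigma(N\sin\gamma)^{-2}du^2$. The unit normal of the wall is $-\partial_{n-1}$ modulo $Y$, so $\Omega_{A,n-1}=0$ there. Thus $\Omega$ extends by reflection to a harmonic form on $\R^{n-1}$.

In both cases Liouville's theorem shows that $\Omega$ depends only on $u$. A $u$-dependent rotation preserving $\mathbb E$ makes it vanish. Then $W=d_y\chi$ for a function $\chi$, and $v=t+\chi$ puts the metric in the form \eqref{pp}, with $M=\{v=\chi\}$. For that metric, the Ricci tensor is $-\frac12\Delta_yF\,du^2$. The timelike wall has outward second fundamental form $-\frac12\partial_{n-1}F\,du^2$. Therefore
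\begin{equation}\label{sources}
\Delta_yF=-\frac{2\rho}{N^2}\leq0,\qquad\partial_{n-1}F|_{y_{n-1}=0}=-\frac{2\sigma}{N^2\sin^3\gamma}\leq0,
\end{equation}
the second identity applying when $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Claim 8 proves one implication. We turn to the flatness statements. By the Gauss equation, $\partial_y^2F=O(|y|^{-2-\tau})$ on each leaf. So $\partial_yF=b(u)+O(|y|^{-1-\tau})$, and $b_{n-1}=0$ if $s\neq0$, by \eqref{sources}.

If $\tau>n-3$, the flux of $\nabla_yF$ at infinity vanishes. Then both quantities in \eqref{sources} vanish, and $F$ is affine in $y$ by reflection and Liouville's theorem.

If $E=0$ and $s\neq0$, we may repeat the argument with $-Z_\infty$. This gives a null field $Y'$ which is parallel along $M$ and not proportional to $Y$, so $du(Y')\neq0$. The identity $\overline R(V,W)Y'=0$ for $V,W\in TM$ then forces $\partial_y^2F=0$.

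In both cases $F=F(u,0)+b(u)\cdot y$. It is removed by a change $y\mapsto y+q(u)$, $v\mapsto v-\dot q\cdot y+q_0(u)$ with $\ddot q=b/2$, which can be chosen to preserve the wall.

For the converse, take an asymptotically flat slice of a half pp-wave. Write $\partial_v=N(\n+e)$, and let $e_A$ be the lifts of $\partial/\partial y_A$ to the graph. These fields form an orthonormal frame of $M$. Since $\partial_v$ is parallel and $\onabla e_A$ is proportional to it,
\[
\nabla_Ve_A=h(V,e_A)e,\qquad\nabla_Ve=-h(V,e_A)e_A.
\]
Hence $\nabla_ee+\nabla_{e_A}e_A=-\pi(e,\cdot)$. Also, the frame converges at infinity to a constant orthonormal frame $(\mathring e,\mathring e_A)$. It is the image of that frame under a matrix $1-\frac12f+\mathsf A+O_1(r^{-2\tau})$, with $\mathsf A=O_1(r^{-\tau})$ skew. In the asymptotic chart the last identity becomes
\begin{equation}\label{frame}
\tfrac12\partial_kT_{ik}+p_{ik}\mathring e^k=-\partial_k\mathsf A_{ik}+O(r^{-1-2\tau}).
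\end{equation}
On $\Sigma$ we have $\nu=\cos\gamma\,e-\sin\gamma\,e_{n-1}$. So $\mathring e=sZ-c\,\partial_n$, where $Z=s\mathring e+c\mathring e_{n-1}$ is a unit vector in $\R^{n-1}$. On the other hand $\nu^A=f_{An}+O(r^{-2\tau})$. Comparing the two expressions for $\nu$ gives
\[
\tfrac12f_{An}-\mathsf A_{nA}+\alpha Z_A=O(r^{-2\tau}).
\]
Integrate \eqref{frame} over $S_r$ and use Stokes' theorem. This yields
\[
\tfrac12(E+Z\cdot P)=\lim_{r\to\infty}\int_{\partial S_r}\big(\tfrac12f_{An}-\mathsf A_{nA}+\alpha Z_A\big)\mu_A=0.
\]
Thus $E\leq|P|$, and equality follows from Theorem \ref{main}. The examples are constructed in the Appendix.
\end{proof}

\section{Appendix: non-flat examples}

Boundaryless examples with null energy-momentum were found in \cite{HL2} for $n\geq9$ and in \cite{HZ} for $n\geq5$. The following ones are of the same kind, with the source placed on the wall.

Let $n\geq5$ and $\varrho=(1+|y|^2)^{1/2}$. Let $U$ be the Newtonian potential in $\R^{n-1}$ of a smooth, even, nonnegative, compactly supported density on $\{y_{n-1}=0\}$. Normalize it so that $U=\varrho^{3-n}+O_\infty(\varrho^{1-n})$ on $\R^{n-1}_+$. Let $\theta$ be smooth, even and convex, with $\theta(u)=|u|$ for $|u|\geq1$. For $\lambda>0$, the function $F=\lambda\theta''(u)U(y)$ defines a non-flat vacuum half pp-wave on $\{y_{n-1}\geq0\}$.

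The $u$-derivatives of $F$ do not gain decay, so we change coordinates. Set
\[
K=\lambda\varrho^{3-n}\big(\theta(u)-\varrho\,\theta(u/\varrho)\big).
\]
This function is supported in $\{|u|\leq\varrho\}$. It satisfies $\partial_y^kK=O(\varrho^{4-n-k})$, and $\partial_u^l\partial_y^kK=O(\varrho^{3-n-k})$ for $l\geq1$. For small $\lambda$, the map
\[
(u,v,y)\longmapsto\big(u,\ v-\tfrac12K_u,\ y+\tfrac12\nabla_yK\big)
\]
is a diffeomorphism of the half-space. It pulls the metric back to
\[
2\,du\,dv+|dy|^2+\big(F(u,y+\tfrac12\nabla_yK)-K_{uu}\big)du^2+K_{AB}\,dy_A\,dy_B+\tfrac14\sum_A(dK_A)^2.
\]
Since
\[
F-K_{uu}=\lambda\theta''(u)(U-\varrho^{3-n})+\lambda\varrho^{2-n}\theta''(u/\varrho),
\]
the pullback differs from the Minkowski metric by $\lambda\,O_2(|(u,y)|^{3-n})$.

Fix a spacelike hyperplane of the Minkowski metric in the new coordinates. For small $\lambda$ it is an asymptotically flat slice with $\tau=n-3$, and every $\gamma_\infty\in(0,\pi)$ arises this way. It has $\rho=J=0$. By \eqref{wall}, $\sigma=|j|$, and this function is compactly supported and not identically zero. The parts of Theorem \ref{rigid} already proved give $E=|P|>0$.

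For the hyperplane $v=u/2$ we have $\gamma\equiv\pi/2$, because $K$ is even in $y_{n-1}$. So this example lies in the class of \cite{AdLM}, and its boundary has $H>0$ somewhere. For $\gamma_\infty\in\{0,\pi\}$, take instead the superharmonic function $U=\varrho^{3-n}$ on $\R^{n-1}$ and restrict to $\{\pm u\geq0\}$.

\begin{thebibliography}{HKLZ}

\bibitem[ABdL]{ABdL} S. Almaraz, E. Barbosa, L. L. de Lima, A positive mass theorem for asymptotically flat manifolds with a non-compact boundary, {\em Comm. Anal. Geom.} {\bf 24} (2016), 673-715.

\bibitem[AdLM]{AdLM} S. Almaraz, L. L. de Lima, L. Mari, Spacetime positive mass theorems for initial data sets with noncompact boundary, {\em arXiv:1907.02023}.

\bibitem[BH]{BH} C. B\"ar, B. Hanke, Boundary conditions for scalar curvature, in {\em Perspectives in Scalar Curvature}, vol. 2, World Scientific, 2023.

\bibitem[BC]{BC} R. Beig, P. T. Chru\'sciel, Killing vectors in asymptotically flat space-times. I, {\em J. Math. Phys.} {\bf 37} (1996), 1939-1961.

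\bibitem[Bo]{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, {\em Ann. Inst. Fourier} {\bf 19} (1969), 277-304.

\bibitem[BW]{BW} S. Brendle, Y. Wang, On the spacetime positive energy theorem in arbitrary dimension, {\em arXiv:2604.18561}.

\bibitem[Ca]{Ca} J. S. Case, The nonexistence of quasi-Einstein metrics, {\em Pacific J. Math.} {\bf 248} (2010), 277-284.

\bibitem[CLZ]{CLZ} S. Cecchini, M. Lesourd, R. Zeidler, Positive mass theorems for spin initial data sets with arbitrary ends and dominant energy shields, {\em Int. Math. Res. Not.} (2024).

\bibitem[Ch]{Ch} X. Chai, A tilted spacetime positive mass theorem, {\em arXiv:2304.05208}.

\bibitem[CH]{CH} J. Corvino, L.-H. Huang, Localized deformation for initial data sets with the dominant energy condition, {\em arXiv:1606.03078}.

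\bibitem[CM]{CM} M. Costabel, A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, {\em Math. Z.} {\bf 265} (2010), 297-320.

\bibitem[CR]{CR} S. Czimek, I. Rodnianski, Obstruction-free gluing for the Einstein equations, {\em arXiv:2210.09663}.

\bibitem[Ei]{Ei} M. Eichmair, The Jang equation reduction of the spacetime positive energy theorem in dimensions less than eight, {\em Comm. Math. Phys.} {\bf 319} (2013), 575-593.

\bibitem[EHLS]{EHLS} M. Eichmair, L.-H. Huang, D. A. Lee, R. Schoen, The spacetime positive mass theorem in dimensions less than eight, {\em J. Eur. Math. Soc.} {\bf 18} (2016), 83-121.

\bibitem[HH]{HH} S. Hirsch, L.-H. Huang, Monotonicity of causal Killing vectors and geometry of ADM mass minimizers, {\em arXiv:2510.10306}.

\bibitem[HKLZ]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, The hyperboloidal and spacetime positive mass theorem in all dimensions, {\em arXiv:2604.24746}.

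\bibitem[HZ]{HZ} S. Hirsch, Y. Zhang, Initial data sets with vanishing mass are contained in pp-wave spacetimes, {\em arXiv:2403.15984}.

\bibitem[HL1]{HL1} L.-H. Huang, D. A. Lee, Equality in the spacetime positive mass theorem, {\em Comm. Math. Phys.} {\bf 376} (2020), 2379-2407.

\bibitem[HL2]{HL2} L.-H. Huang, D. A. Lee, Bartnik mass minimizing initial data sets and improvability of the dominant energy scalar, {\em J. Differential Geom.} {\bf 126} (2024).

\bibitem[JW]{JW} H. C. Jang, A. F. Wood, A spacetime positive mass theorem with corners via mollification, {\em arXiv:2607.19320}.

\bibitem[KKL]{KKL} D. Kazaras, M. Khuri, M. Lin, The positive mass theorem for creased initial data, preprint (2025).

\bibitem[LLU]{LLU} D. A. Lee, M. Lesourd, R. Unger, Density and positive mass theorems for initial data sets with boundary, {\em arXiv:2112.12017}.

\bibitem[LUY]{LUY} M. Lesourd, R. Unger, S.-T. Yau, The positive mass theorem with arbitrary ends, {\em J. Differential Geom.} {\bf 128} (2024).

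\bibitem[Li]{Li} C. Li, Positive mass theorem with arbitrary ends and noncompact boundary, {\em arXiv:2608.22997}.

\bibitem[Liu]{Liu} D. Liu, Tilted spacetime positive mass theorem with arbitrary ends, {\em arXiv:2311.15252}.

\bibitem[MOT]{MOT} Y. Mao, S.-J. Oh, Z. Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, {\em arXiv:2308.13031}.

\bibitem[Mi]{Mi} P. Miao, Positive mass theorem on manifolds admitting corners along a hypersurface, {\em Adv. Theor. Math. Phys.} {\bf 6} (2002), 1163-1182.

\bibitem[Q]{Q} Z. Qian, Estimates for weighted volumes and applications, {\em Quart. J. Math. Oxford} {\bf 48} (1997), 235-242.

\bibitem[SY]{SY} R. Schoen, S.-T. Yau, Proof of the positive mass theorem. II, {\em Comm. Math. Phys.} {\bf 79} (1981), 231-260.

\bibitem[Ts]{Ts} T.-Y. Tsang, Positive mass theorem for initial data sets with arbitrary ends, {\em arXiv:2604.26978}.

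\bibitem[Wi]{Wi} E. Witten, A new proof of the positive energy theorem, {\em Comm. Math. Phys.} {\bf 80} (1981), 381-402.

\end{thebibliography}
\end{document}
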